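# Bing's theorem in all dimensions: M-like continua and self-coverings of M

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be any closed connected topological $n$-manifold. We prove that every $n$-dimensional $M$-like matchbox manifold is an inverse limit of self-coverings of $M$. Clark, Hurder and Lukina proved this for smooth matchbox manifolds when $M$ is aspherical and satisfies the Borel conjecture. We also replace the matchbox hypothesis by the direct analogue of Bing's original one: the conclusion holds for every homogeneous $M$-like continuum that contains an $n$-cell.

## 1. Introduction

Manifolds are topological and, unless stated otherwise, have no boundary. Throughout, $n\ge1$. We write $B(v,r)$ for a closed ball in $\mathbb R^n$, $B_r=B(0,r)$, and $\mathring B_r$ for its interior.

An *$\varepsilon$-map* is a continuous map, not necessarily onto, whose fibres have diameter less than $\varepsilon$. A continuum is *$\mathcal C$-like* if for every $\varepsilon>0$ it has an $\varepsilon$-map onto a member of the class $\mathcal C$. If $\mathcal C=\{M\}$ we say *$M$-like*.

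A *box* in a compact metric space $Y$ is an open embedding $\phi:\mathbb R^n\times T\to Y$ with $T$ compact and totally disconnected. The sets $\phi(\mathbb R^n\times t)$ are its *plaques*. An *$n$-dimensional matchbox manifold* is a continuum covered by boxes. We assume no smoothness, and we allow closed manifolds.

### Previous results

Bing [B] proved that a homogeneous circle-like continuum containing an arc is a circle or a solenoid. The strongest higher-dimensional versions I know assume that the continuum $X$ is already a matchbox manifold, with a leafwise smooth structure.

* If $X$ is homogeneous, it is a McCord solenoid, that is, an inverse limit of regular covers of a closed manifold (Clark–Hurder [CH], using Fokkink–Oversteegen [FO]).
* If $X$ is manifold-like, it is an inverse limit of coverings of closed manifolds $N_k$ (Clark–Hurder–Lukina [CHL1]).
* If $X$ is $M$-like, one can arrange $\pi_1N_k\cong\pi_1M$ [CHL2, Theorem 1.8]. If moreover $M$ is aspherical and satisfies the Borel conjecture, one can arrange $N_k=M$ [CHL2, Theorem 1.9].

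In the last two statements, as here, the target manifolds must have the same dimension as $X$; see §8.

### New results

Say that $X$ has a *compact family of $n$-cells* if there is a set $\mathcal E$ of embeddings $B_1\to X$, compact in the uniform topology, with $X=\{e(0):e\in\mathcal E\}$.

**Theorem A.** *Let $\mathcal C$ be any class of closed connected $n$-manifolds. For a continuum $X$ the following are equivalent.*

1. *$X$ is homeomorphic to an inverse limit of covering maps $M_1\leftarrow M_2\leftarrow\cdots$ with all $M_k\in\mathcal C$.*
2. *$X$ is a $\mathcal C$-like $n$-dimensional matchbox manifold.*
3. *$X$ has a compact family of $n$-cells, and for every $\varepsilon>0$ it has an $\varepsilon$-map into a member of $\mathcal C$.*

*In particular, for every closed connected $n$-manifold $M$, the $M$-like $n$-dimensional matchbox manifolds are exactly $M$ and the inverse limits of self-coverings of $M$ of degree greater than one.*

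This removes asphericity, the Borel hypothesis and smoothness from [CHL2, Theorem 1.9].

It also determines when an $M$-like $n$-dimensional matchbox manifold other than $M$ exists: exactly when $M$ covers itself nontrivially. For example, none exists for $M=T^4\#(S^2\times S^2)$, since $\chi(M)=2$. The fundamental group $\mathbb Z^4$ does not detect this.

**Theorem B (Bing's theorem in dimension $n$).** *Let $\mathcal C$ be as above, and let $X$ be a homogeneous $\mathcal C$-like continuum containing an $n$-cell. Then $X$ is an inverse limit of coverings between members $M_k$ of $\mathcal C$. For all large $k$, the projection $X\to M_k$ is a principal bundle with profinite structure group. Thus $X$ is a closed manifold or a McCord solenoid.*

Bing's theorem is the case $\mathcal C=\{S^1\}$.

Both results come from an extension of Ferry's $\varepsilon$-map theorem [F] from manifolds to matchbox manifolds. By a *bundle projection* we mean a locally trivial bundle with compact totally disconnected fibre over a closed connected $n$-manifold.

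**Theorem C.** *Let $X$ be an $n$-dimensional matchbox manifold and $\alpha>0$. There is $\varepsilon>0$ with the following property. If $f:X\to M$ is an $\varepsilon$-map into any connected $n$-manifold, then $M$ is closed, and there is a bundle projection $p:X\to M$ which is an $\alpha$-map and satisfies*
$$p(x)\in f(\{y:d(x,y)<\alpha\})\qquad(x\in X).$$
*If a bundle projection $p_0:X\to M_0$ is given in advance, then $\varepsilon$ and $p$ can be chosen so that $p_0=q\circ p$ for a covering map $q:M\to M_0$.*

We first approximate $f$ by an embedding on each plaque (§3), and then glue these embeddings (§4). The constants in both steps are uniform over all finite covers of $M_0$. This uniformity takes the place of the Borel conjecture.

## 2. Results used

A proper map $g:V\to P$ to a metric space is a *$\beta$-equivalence over $K\subset P$* if there is a map $f:K\to V$ such that $gf$ and $fg|g^{-1}(K)$ are homotopic to the inclusions, with tracks of diameter less than $\beta$. Tracks in $V$ are measured after applying $g$. If $K=P$ we omit "over $K$".

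**(A) The $\alpha$-approximation theorem for spheres.** Let $n\ge2$, $n\ne4$. For each $\eta>0$ there is $\beta>0$ such that every $\beta$-equivalence from a closed $n$-manifold to $S^n$ is $\eta$-close to a homeomorphism. This is due to Chapman and Ferry [CF] for $n\ge5$ and to Jakobsche [J] for $n=2,3$, using Perelman's solution of the Poincaré conjecture when $n=3$.

**(S) The Splitting Theorem** [CF]. For $n\ge5$ there is $\beta>0$ with the following property. Let $g:A\to S^{n-1}\times\mathbb R$ be a proper map from an $n$-manifold which is a $\beta$-equivalence over $S^{n-1}\times[-2,2]$. Then $A$ contains a bicollared $(n-1)$-sphere $S$ for which $g|S$ is a homotopy equivalence.

**(Q) The five-dimensional thin $h$-cobordism theorem**, in its form over a compact set ([Q, Part I, 2.7; Part III, §2.1], [FQ, §7.2]). Given $0<r_1<r_2<r_3$ and $\eta>0$, there is $\beta>0$ with the following property. Let $Z$ be a 5-manifold with boundary $\partial_0Z\sqcup\partial_1Z$, and let $e:Z\to\mathring B^4_{r_3}$ be proper. Assume:

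* For $i=0,1$, the set $e^{-1}(B_{r_2})$ deforms in $Z$ into $\partial_iZ$, rel $\partial_iZ$, with tracks of $e$-diameter less than $\beta$.
* The map $e$ is $(\beta,1)$-connected over $B_{r_2}$. That is, lifting problems there for relative 2-complexes can be solved with error less than $\beta$.

Then $Z$ has an $\eta$-product structure over $B_{r_1}$. In particular, there is an embedding
$$\Theta:(\partial_0Z\cap e^{-1}(B_{r_1}))\times[0,1]\to Z$$
which is the inclusion at time $0$, maps into $\partial_1Z$ at time $1$, and has tracks of $e$-diameter less than $\eta$.

**(EK) Extension of small embeddings** (Edwards–Kirby [EK, Theorem 5.1]). Let $U$ be a bounded open neighbourhood of a compact set $C\subset\mathbb R^n$, and let $\eta>0$. To each embedding $w:U\to\mathbb R^n$ close enough to the inclusion one can assign a homeomorphism of $\mathbb R^n$ that is $\eta$-close to the identity and equals $w$ on $C$. The assignment is continuous for the compact-open topologies.

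**(Ef) Effros' theorem** [E]. The orbit maps of a continuous transitive action of a Polish group on a compact metric space are open.

**(Mi) Michael's zero-dimensional selection theorem** [M]. Let $E\to Y$ be an open continuous surjection of metrizable spaces, with $E$ completely metrizable. Every map from a totally disconnected compact metric space to $Y$ lifts to $E$. The lift can be prescribed at one point.

We also use the sphere theorem [H, Theorem 4.3]: in a connected orientable 3-manifold, the complement of a proper $\pi_1$-invariant subgroup of $\pi_2$ contains the class of a PL embedded sphere.

The symbol $o(1)$ denotes a bound tending to $0$ with the small parameter under discussion. Such bounds never depend on the target manifold or on the map into it.

## 3. Small maps of balls

The first four lemmas are local versions of arguments going back to Eilenberg and Ferry [F]. Compare also [CHL1, Appendix A].

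**Lemma 3.1.** *Let $P\subset\mathbb R^m$ be compact and $f:P\to M$ a $\delta$-map into a manifold. There is a map $g$ from $M$ to the convex hull of $P$ with $|gf(v)-v|<\delta$ for all $v\in P$.*

*Proof.* Take a locally finite cover of $M$ by open sets $U$ with $\operatorname{diam}f^{-1}(U)<\delta$. Choose $a_U\in f^{-1}(U)$, or any $a_U\in P$ if this set is empty. Average the $a_U$ by a partition of unity. ∎

**Lemma 3.2.** *Let $D=B(a,r)$ with $r\ge2\delta$, and let $f:D\to M$ be a $\delta$-map into an $n$-manifold. Then $f(B(a,r-\delta))$ lies in one component $W$ of $M\setminus f(\partial D)$. The degree of $f$ over $W$ is $1$ modulo $2$, and is $\pm1$ if $M$ is oriented. In particular $W\subset f(D)$.*

*Proof.* The set $f(B(a,r-\delta))$ is connected and misses $f(\partial D)$, which defines $W$. Take $g$ from Lemma 3.1. Since $f(D)\cap g^{-1}(a)\subset W$, the open set $O=M\setminus(g^{-1}(a)\setminus W)$ contains $f(D)$. The set $A=g^{-1}(a)\cap O$ is closed in $O$ and lies in $W$. The composite
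$$H_n(D,\partial D)\xrightarrow{f_*}H_n(O,O\setminus A)\xrightarrow{g_*}H_n(\mathbb R^n,\mathbb R^n\setminus a)$$
is an isomorphism, because $gf$ is $\delta$-close to the inclusion. Here we use $\mathbb Z/2$ coefficients, or $\mathbb Z$ in the oriented case.

The middle group is the group of compactly supported locally constant functions on $A$ [Br, VI.7.8]. The class $f_*[D]$ is the constant function whose value is the degree over $W$. That degree is therefore a unit. ∎

**Lemma 3.3.** *There is $c=c(n)$ such that, for every $\delta$-map $f:B(a,r+c\delta)\to M$ into an $n$-manifold, $f(B(a,r))$ is null-homotopic in $f(B(a,r+c\delta))$.*

*Proof.* Put $D_k=B(a,r+k\delta)$. For $k\ge3$, Lemma 3.2 gives connected open sets $W_k$, missing $f(\partial D_k)$, with
$$f(D_{k-1})\subset W_k\subset f(D_k).$$
We show that $W_k\to W_{k+1}$ is trivial on $\pi_1$ and on reduced homology.

Lift $f|D_k$ to a $\delta$-map $\tilde f$ into the universal cover of $W_{k+1}$, which is orientable. Let $W'$ be the component over $W_k$ that contains $\tilde f(D_{k-1})$. It misses $\tilde f(\partial D_k)$. By Lemma 3.2, $\tilde f$ has degree $\pm1$ over $W'$, and $W'\subset\tilde f(D_k)$. So $W'\to W_k$ has a finite number $s$ of sheets.

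The fibre of $f$ over $y=f(a)$ lies in the interior of $D_{k-1}$. Computing the mod 2 degree over $y$ through $W'$ shows that $s$ is odd. Hence $W_k$ is orientable, and the integral degree over $y$ is $\pm s$. Lemma 3.2, applied to $f:D_{k-1}\to W_k$, gives $s=1$. Thus $W_k\to W_{k+1}$ lifts to the universal cover and is trivial on $\pi_1$.

The proper map $f:D_k\cap f^{-1}(W_k)\to W_k$ of oriented manifolds has degree $\pm1$. By Poincaré duality it is onto on homology. Its composite with $W_k\to W_{k+1}$ factors through $D_k$. So $W_k\to W_{k+1}$ is trivial on reduced homology.

Put $m_1=1$ and $m_j=2m_{j-1}+1$. We claim that any composite of $m_j$ consecutive inclusions factors, up to homotopy, through a $j$-connected CW complex. For $j=1$, attach 2-cells. For $j\ge2$, the composite factors by induction through a map $P\to P'$ of $(j-1)$-connected complexes which itself factors through the middle inclusion. This map is zero on $H_j=\pi_j$. It therefore extends over $(j+1)$-cells that kill $\pi_jP$, which proves the claim.

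Finally, $W_3$ is a retract of an open subset of $\mathbb R^{2n+1}$. So any map from $W_3$ to a $(2n+1)$-connected complex is null-homotopic. Take $c=3+m_{2n+1}$. ∎

Small balls in $S^n$ are uniformly bi-Lipschitz to Euclidean balls, so Lemmas 3.2 and 3.3 apply to them after a change of constants.

**Lemma 3.4.** *Let $P$ be $B_R$ or $S^n$, and let $K\subset P\setminus\partial P$ be compact. Let $f:P\to M$ be a $\delta$-map into an $n$-manifold, and let $g:M\to P$ satisfy $|gf-\mathrm{id}|\le2\delta$. For small $\delta$, the inclusion of $f(K)$ is homotopic in $f(P)$ to $fg|f(K)$, with tracks of $g$-diameter $O(\delta)$.*

*Proof.* By Lemma 3.2, $f(K)$ has an open neighbourhood $V$ contained in the image of an $O(\delta)$-neighbourhood of $K$. Choose a retraction $\rho:\Omega\to V$ with $\Omega$ open in $\mathbb R^{2n+1}$. Triangulate $\Omega$ so that $\operatorname{diam}g\rho(\sigma)<\delta$ for each simplex $\sigma$, and choose $a_\sigma\in g\rho(\sigma)$. Both $\rho(\sigma)$ and $fg\rho(\sigma)$ lie in $f(B(a_\sigma,3\delta))$.

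Construct a homotopy from $\rho$ to $fg\rho$ over the cells $\sigma\times[0,1]$, by induction on $\dim\sigma$. If the boundary of such a cell maps into $f(B(a_\sigma,O(\delta)))$, Lemma 3.3 extends the map over the cell with a larger constant. There are only $2n+2$ stages. Restrict the homotopy to $f(K)$. ∎

**Corollary 3.5.** *Let $n\ge2$, $n\ne4$, and $\eta>0$. There is $\beta>0$ such that, for every $\beta$-map $F:S^n\to\Sigma$ into a closed connected $n$-manifold, some homeomorphism $H:S^n\to\Sigma$ satisfies $H(z)\in F(B(z,\eta))$ for all $z$.*

*Proof.* The image of $F$ is open by Lemma 3.2, so $F$ is onto. Lemma 3.1 and radial projection give $G:\Sigma\to S^n$ with $|GF-\mathrm{id}|\le2\beta$. By Lemma 3.4 and (A), $G$ is $o(1)$-close to a homeomorphism $H^{-1}$. If $H(z)=F(z')$, applying $G$ gives $|z-z'|=o(1)$. ∎

**Proposition 3.6 (local approximation).** *Let $0<r<R$ and $0<\alpha<\min(r,R-r)$. There is $\delta=\delta(n,r,R,\alpha)>0$ such that, for every $\delta$-map $f:B_R\to M$ into an $n$-manifold, there is an embedding $h:B_r\to M$ with*
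$$h(v)\in f(B(v,\alpha))\quad(v\in B_r),\qquad f(v)\in h(B(v,\alpha))\quad(v\in B_{r-\alpha}).$$

*Proof.* It suffices to prove the first inclusion for every $\alpha$. Indeed, suppose it holds with $\alpha/3$, and $\delta\le\alpha/3$. The connected set $f(B(v,\alpha/3))$ contains $h(v)$ and misses $h(\partial B(v,\alpha))$. By invariance of domain it lies in $h(B(v,\alpha))$.

Take $g$ from Lemma 3.1, fix $R'\in(r,R)$, and put
$$V=f(B_R)\cap g^{-1}(\mathring B_{R'}).$$
For small $\delta$, the set $V$ is open by Lemma 3.2. It is null-homotopic in $M$ by Lemma 3.3, hence orientable. The map $g:V\to\mathring B_{R'}$ is proper. By Lemma 3.4 it is an $o(1)$-equivalence over any fixed compact set.

**Case $n=1$.** The set $W$ of Lemma 3.2 for $D=B_R$ is homeomorphic to $\mathbb R$. In this coordinate $f(v+\delta)-f(v)$ never vanishes, so it has constant sign. Let $h$ interpolate $f$ linearly between the points of $\delta\mathbb Z$. Then $h$ is injective, and $h(v)\in f(B(v,\delta))$ by the intermediate value theorem.

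**Case $n\ge2$, $n\ne4$.** Fix $r<r'<a'<a<b<R'$ and put $A=\{y\in V:a<|g(y)|<b\}$. We first find a bicollared $(n-1)$-sphere $S\subset A$ such that $g|S:S\to\mathbb R^n\setminus0$ has odd degree.

For $n\ge5$, use (S). For $n=2,3$, the map $f|\partial B_{(a+b)/2}$ is a singular sphere in $A$ on which $g$ has degree one. If $n=3$, apply the sphere theorem to the subgroup of classes of even degree. If $n=2$, put the loop in general position and resolve its crossings. One of the resulting simple closed curves has odd degree.

By Lemma 3.3, $S$ is null-homotopic in $V$. So it bounds a compact connected region $C\subset V$. Since $g|S$ has odd degree, $0\in g(C)$. The connected set $f(B_{a'})$ thus meets $C$ and misses $S$, so it lies in the interior of $C$. The connected set $f(B_R\setminus\mathring B_{b+\delta})$ misses $S$ and is not contained in $V$, so it misses $C$.

Form the closed manifold $\Sigma=C\cup_SD^n$. The frontier of $f^{-1}(C)$ in $\mathbb R^n$ maps into $S$. By Tietze's theorem, $f|f^{-1}(C)$ extends to a map
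$$F:\mathbb R^n\cup\{\infty\}\to\Sigma$$
that sends the complement of $f^{-1}(C)$ into $D^n$. We have $F=f$ on $B_{a'}$. Each fibre of $F$ either is a fibre of $f$ or misses $B_{a'}$.

Now choose constants in the following order, with $B_{r'}$ placed in $S^n$ stereographically.

1. Choose $\eta$ so that the spherical $\eta$-ball about each $v\in B_r$ lies in $B(v,\alpha)\cap B_{r'}$.
2. Take $\beta$ from Corollary 3.5.
3. Identify $\mathbb R^n\cup\{\infty\}$ with $S^n$ by a homeomorphism that is stereographic on $B_{r'}$ and gives the complement of $B_{a'}$ diameter less than $\beta$.

For small $\delta$, $F$ is then a $\beta$-map. Corollary 3.5 gives $H$, and $h=H|B_r$ is the required embedding.

**Case $n=4$.** We localize a method of Ferry and Weinberger [FW]. Fix $R''\in(R',R)$ and $\tau>0$ with $B^4_{R'}\times[-2\tau,2\tau]\subset\mathring B^5_{R''}$. Apply the case $n=5$ to $f\times\mathrm{id}:B^5_R\to M\times\mathbb R$. We get an embedding
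$$H:B^5_{R''}\to f(B_R)\times\mathbb R$$
whose image contains $V\times[-2\tau,2\tau]$, and for which $(g\times\mathrm{id})H$ is $o(1)$-close to the inclusion. Write $H^{-1}=(u,z)$, so that $u(y,s)=g(y)+o(1)$ and $z(y,s)=s+o(1)$. Put
$$Z=\{(y,s)\in V\times[-\tau,\tau]:z(y,s)\ge0\},\qquad e(y,s)=g(y).$$
Then $Z$ is a 5-manifold with boundary parts $\partial_0Z=\{z=0\}$ and $\partial_1Z=V\times\{\tau\}$. The map $e:Z\to\mathring B_{R'}$ is proper.

Over any fixed compact subset of $\mathring B_{R'}$ we have two deformations.

* Increase $s$ linearly to $\tau$, and compose with the retraction $H(u,z)\mapsto H(u,\max(z,0))$. This deforms into $\partial_1Z$, rel $\partial_1Z$.
* Decrease $z$ linearly to $0$ in the coordinates $(u,z)$, and compose with $(y,s)\mapsto(y,\min(s,\tau))$. This deforms into $\partial_0Z$, rel $\partial_0Z$.

Both stay in $Z$ and have tracks of $e$-diameter $o(1)$. Also $eH(u,0)=u+o(1)$. Hence $e$ is an $o(1)$-equivalence over fixed compact sets, with inverse $u\mapsto H(u,0)$. In particular it is $(o(1),1)$-connected over them.

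Apply (Q) with $r<r_1<r_2<r_3=R'$, and define $h$ by $(h(v),\tau)=\Theta(H(v,0),1)$. This is an embedding $B_r\to V$ with $gh(v)=v+o(1)$. Writing $h(v)=f(v')$ and applying $g$ gives $|v-v'|=o(1)$. ∎

## 4. Uniform gluing

An *atlas* of a compact metric space $Y$ is a family of boxes $\phi_i:\mathbb R^n\times T_i\to Y$, $1\le i\le k$, such that the sets $\phi_i(\mathring B_1\times T_i)$ cover $Y$.

A *modulus* for the atlas is a function $\omega$ on some interval $(0,\rho_0]$, with $\omega(\rho)\to0$ as $\rho\to0$, such that
$$\phi_i(u,s)=\phi_j(v,t),\ \ |u|,|v|\le10\quad\Longrightarrow\quad\phi_i(B(u,\rho)\times s)\subset\phi_j(B(v,\omega(\rho))\times t).$$
Every atlas has a modulus, by uniform continuity and because a connected subset of a box lies in one plaque.

The next lemma uses (EK) in the manner of Cheeger and Kister [CK]. Its constant does not depend on the transversals $T_i$.

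**Lemma 4.1.** *Given $n,k,\omega$ and $\alpha\in(0,1)$, there is $\beta\in(0,1)$ with the following property. Let $Y$ have an atlas of $k$ boxes with modulus $\omega$, and let $M$ be an $n$-manifold. Let $h_i:B_6\times T_i\to M$ be continuous maps such that each $h_{i,t}=h_i(\cdot,t)$ is an embedding and*
$$\phi_i(u,s)=\phi_j(v,t),\ \ |u|,|v|\le5\quad\Longrightarrow\quad h_{i,s}(u)\in h_{j,t}(B(v,\beta)).\tag{G}$$
*Then there is a continuous $p:Y\to M$, injective on each set $\phi_j(B_3\times t)$, with $p\phi_j(v,t)\in h_{j,t}(B(v,\alpha))$ for $|v|\le4$.*

*Proof.* Here $o(1)$ refers to $\beta\to0$ and depends only on $n,k,\omega$. Call a continuous map $p$ from an open set $A\subset Y$ to $M$ *$\eta$-good* if it is locally injective on plaques and
$$p\phi_l(v,t)\in h_{l,t}(B(v,\eta))\quad\text{whenever }|v|\le4\text{ and }\phi_l(v,t)\in A.$$
We make two observations.

(i) Let $H_t$, $t\in T_i$, be a continuous family of homeomorphisms of $\mathbb R^n$ that are $o(1)$-close to the identity. Then $\phi_i(u,t)\mapsto h_{i,t}(H_tu)$ is $o(1)$-good on $\phi_i(\mathring B_2\times T_i)$.

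Indeed, if $\phi_i(u,t)=\phi_l(v,s)$ with $|v|\le4$, then $\phi_i(H_tu,t)=\phi_l(v',s)$ with $|v'-v|=o(1)$, and (G) applies.

(ii) Let $p$ be $\eta$-good on $A$, and fix $l$. Put
$$U_t=\{v\in\mathring B_4:\phi_l(v,t)\in A\},\qquad w_t(v)=h_{l,t}^{-1}p\phi_l(v,t).$$
Then $w_t(v)$ is jointly continuous, and $w_t$ is locally injective and $\eta$-close to the inclusion. Moreover, if $B(v,3\eta)\subset U_t$ and $w_t(v')=w_t(v)$, then $v'=v$.

Indeed, $|v'-v|\le2\eta$. On $B(v,3\eta)$ the local degree of $w_t$ is constantly $1$ or constantly $-1$, while the total degree over $w_t(v)$ is $1$. So there is only one preimage.

Fix $2=r_1>\dots>r_k>1$ and put $A_j(r)=\bigcup_{i\le j}\phi_i(\mathring B_r\times T_i)$. We construct an $o(1)$-good map $p_j$ on $A_j(r_j)$ by induction. For $j=1$, use (i) with $H_t=\mathrm{id}$.

Suppose $p_j$ is given. Put $l=j+1$, define $U_t,w_t$ as in (ii), and let
$$C_t=\Big\{v\in B_2:\phi_l(v,t)\in\bigcup_{i\le j}\phi_i(B_{r_l}\times T_i)\Big\}.$$
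Fix $\rho<1/4$ with $\omega(4\rho)<r_j-r_l$. The closed $4\rho$-neighbourhood of $C_t$ then lies in $U_t$.

Fix a grid of cubes of diameter $\rho$. For a given $t$, let $C$ be the union of the closed cubes that meet $C_t$. It contains $C_t$ in its interior. By compactness, for all $t'$ near $t$ we have $C_{t'}\subset C$, and the closed $2\rho$-neighbourhood of $C$ lies in $U_{t'}$. Partition $T_l$ into finitely many clopen sets, on each of which one $C$ has these two properties.

For small $\beta$, (ii) shows that $w_t$ embeds the open $\rho$-neighbourhood of $C$. The possible sets $C$ form a finite list depending only on the grid. So (EK) gives a continuous family $H_t$, $t\in T_l$, which is $o(1)$-close to the identity and satisfies $H_t=w_t$ on $C_t$. Define
$$p_l=p_j\ \text{ on }A_j(r_l),\qquad p_l\phi_l(v,t)=h_{l,t}(H_tv)\ \text{ for }|v|<r_l.$$
These definitions agree on the overlap of their open domains, and $p_l$ is $o(1)$-good by (i).

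Take $p=p_k$, defined on $A_k(r_k)=Y$. The injectivity statement follows from (ii). ∎

**Lemma 4.2.** *Let $Y\ne\emptyset$ have an atlas, and let $p:Y\to M$ be a map to a connected $n$-manifold that is injective on each $\phi_j(B_3\times t)$. Then $M$ is closed and $p$ is a bundle projection.*

*Proof.* By invariance of domain $p$ is open. Hence it is onto and $M$ is closed.

Let $x=\phi_j(v,t_0)$ with $|v|<1$, and let $m=p(x)$. Let $W$ be a small closed ball neighbourhood of $m$. For all $t$ in a clopen neighbourhood $T'$ of $t_0$, the set $W$ contains $p\phi_j(v,t)$ and misses $p\phi_j(\partial B_3\times t)$. Thus $W\subset p\phi_j(\mathring B_3\times t)$. So $x$ has a compact neighbourhood homeomorphic to $W\times T'$ on which $p$ is the projection.

Cover $p^{-1}(m)$ by finitely many such neighbourhoods. Shrink the clopen sets $T'$ so that they partition this fibre. By compactness, over a small enough neighbourhood of $m$ these product sets are disjoint and cover its whole preimage. ∎

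## 5. Proof of Theorem C

Fix an atlas $(\phi_i)$ of $X$. Here $o(1)$ refers to $\varepsilon\to0$. Put $f_{i,t}(v)=f\phi_i(v,t)$ for $v\in B_{10}$. By uniform continuity there is $\delta=o(1)$ such that
$$f_{i,s}(u)=f_{i,t}(v)\quad\Longrightarrow\quad|u-v|<\delta.\tag{1}$$

**Step 1: a finite partition of each transversal.** Write $s\sim_it$ if $f_{i,s}(B_8)$ meets $f_{i,t}(B_8)$. Let $W_{i,t}\subset f_{i,t}(B_{10})$ be the component given by Lemma 3.2.

If $s\sim_it$, the connected set $f_{i,s}(B_9)$ meets $W_{i,t}$. By (1) it misses $f_{i,t}(\partial B_{10})$, so it lies in $W_{i,t}$. Using (1) again,
$$s\sim_it,\ |u|\le9\quad\Longrightarrow\quad f_{i,s}(u)\in f_{i,t}(B(u,\delta)).\tag{2}$$
It follows that $\sim_i$ is an equivalence relation. Its classes are open by (1), because $f_{i,s}(0)\in W_{i,t}$ for $s$ near $t$. So there are finitely many classes, and they are clopen.

**Step 2: the bundle projection.** In each class choose a representative $t_0$. Apply Proposition 3.6 to $f_{i,t_0}$, with $r=7$ and $R=10$. Use the resulting embedding as $h_{i,t}$ for every $t$ in that class. By (2), for all $t$ and $|v|\le6$,
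$$h_{i,t}(v)\in f_{i,t}(B(v,o(1))),\qquad f_{i,t}(v)\in h_{i,t}(B(v,o(1))).\tag{3}$$

Suppose $\phi_i(u,s)=\phi_j(v,t)$ with $|u|,|v|\le5$. Then (3) and the modulus give
$$h_{i,s}(u)=f\phi_i(u',s)=f\phi_j(v',t)=h_{j,t}(v''),$$
where $|u'-u|$, $|v'-v|$ and $|v''-v|$ are $o(1)$. So (G) holds with $\beta=o(1)$.

Lemmas 4.1 and 4.2 give a bundle projection $p:X\to M$ with
$$p\phi_j(v,t)\in f_{j,t}(B(v,o(1)))\qquad(|v|\le4).\tag{4}$$
Since $f$ is an $\varepsilon$-map, any map satisfying (4) is an $o(1)$-map. This proves the first assertion.

**Step 3: a finite cover of $M_0$.** Now let $p_0:X\to M_0$ be given, with fibre $T$. Fix an atlas $\psi_i:\mathbb R^n\to M_0$, $1\le i\le k$, with modulus $\omega$. The bundle is trivial over each chart. So we may carry out Steps 1 and 2 with boxes
$$\phi_i:\mathbb R^n\times T\xrightarrow{\ \cong\ }p_0^{-1}\psi_i(\mathbb R^n),\qquad p_0\phi_i(v,t)=\psi_i(v).$$

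The relations $\sim_i$ agree on overlaps. To see this, suppose that
$$\phi_i(u,s)=\phi_j(v,t),\qquad\phi_i(u,s')=\phi_j(v,t'),\qquad|u|,|v|\le5,\qquad s\sim_is'.$$
By (2) and the modulus,
$$f_{j,t'}(v)=f_{i,s'}(u)=f_{i,s}(u')=f_{j,t}(v')$$
with $|v'-v|=o(1)$. Hence $t\sim_jt'$.

We obtain an equivalence relation on each fibre of $p_0$, given over $\psi_i(\mathring B_5)$ by $\sim_i$. Let $\pi:X\to N$ be the quotient map. The induced map $q_0:N\to M_0$ is a finite covering.

The lifts of the $\psi_i$ form an atlas $\bar\phi_i:\mathbb R^n\times(T/{\sim_i})\to N$ with $\bar\phi_i(v,[t])=\pi\phi_i(v,t)$. By uniqueness of lifts, this atlas has $k$ boxes and modulus $\omega$, *whatever the degree of $q_0$*.

**Step 4: $N$ is homeomorphic to $M$.** The embeddings $h_{i,t}$ depend only on $[t]$, and they satisfy (G) on $N$. Indeed, if $\bar\phi_i(u,[s])=\bar\phi_j(v,[t])$, then $\phi_i(u,s)=\phi_j(v,t')$ for some $t'\sim_jt$.

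Lemma 4.1 therefore gives $\bar p:N\to M$, injective on each $\bar\phi_j(B_3\times[t])$, such that $p=\bar p\pi$ satisfies (4). The map $\bar p$ is open and onto.

Suppose $\bar p\pi(x)=\bar p\pi(y)$. By (4), $d(x,y)=o(1)$. So for some $j$ we can write $x=\phi_j(u,s)$ and $y=\phi_j(v,t)$ with $|u|,|v|<2$. By (4) again, the common value lies in $f_{j,s}(B_3)\cap f_{j,t}(B_3)$. Hence $s\sim_jt$. Both $\pi(x)$ and $\pi(y)$ now lie in $\bar\phi_j(B_3\times[t])$, so they are equal.

Thus $\bar p$ is a homeomorphism. The map $p=\bar p\pi$ is a bundle projection by Lemma 4.2, and $p_0=(q_0\bar p^{-1})\circ p$. ∎

## 6. From cells to boxes

For earlier constructions of local product structures on homogeneous continua, see Mislove and Rogers [MR].

**Proposition 6.1.** *Suppose a continuum $X$ has a compact family $\mathcal E$ of $n$-cells, and has an $\varepsilon$-map into an $n$-manifold for every $\varepsilon>0$. Then $X$ is an $n$-dimensional matchbox manifold.*

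*Proof.* Write $B=B_1$.

**Step 1: no branching.** We claim:

$(*)$ *If $e:B\to X$ is any embedding, and a continuum $K$ meets $e(\mathring B)$ and misses $e(\partial B)$, then $K\subset e(\mathring B)$.*

Let $f$ be an $\varepsilon$-map into an $n$-manifold. Then $fe$ is a $\delta$-map with $\delta=o(1)$. For small $\varepsilon$, the connected set $f(K)$ meets $fe(B_{1-\delta})$ and misses $fe(\partial B)$. Lemma 3.2 gives $f(K)\subset fe(B)$. So $K$ lies within $\varepsilon$ of $e(B)$. Letting $\varepsilon\to0$ proves $(*)$.

**Step 2: the local space of plaques.** By compactness of $\mathcal E$, choose in turn $r>0$, $\sigma\in(0,1)$ and $\theta\in(0,r/4)$ such that every $e\in\mathcal E$ satisfies
$$d(e(0),e(\partial B))>r,\qquad\operatorname{diam}e(B_\sigma)<r/4,\qquad d(e(0),e(v))>\theta\ \text{ for }|v|\ge\sigma.$$

Let $x_0\in X$, and let $U$ be an open neighbourhood of $x_0$ of diameter less than $\theta$. Let $Q$ be the closed $r/4$-neighbourhood of $U$, so $\operatorname{diam}Q<r$. For $x,y\in U$ write $x\sim y$ if they lie in the same component of $Q$. By $(*)$, for any $e\in\mathcal E$ with $e(0)=x$,
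$$x\sim y\iff y\in e(B_\sigma).\tag{5}$$

The quotient map $c:U\to L=U/{\sim}$ is open. To see this, let $x_k\to x$ and $x\sim y$. Choose $e_k\in\mathcal E$ with $e_k(0)=x_k$, and pass to a subsequence with $e_k\to e$. By (5), $y=e(v)$ with $|v|\le\sigma$. Then $e_k(v)\to y$, and $e_k(v)\sim x_k$ for large $k$. So saturations of open sets are open.

The space $L$ injects continuously into the space of components of $Q$. It is therefore Hausdorff and totally disconnected. Since $c$ is open, $L$ is also locally compact and second countable, hence metrizable. So $c(x_0)$ has a compact open neighbourhood $T$.

**Step 3: a continuous family of plaques.** Let $E$ be the space of all embeddings $B\to U$. It is a $G_\delta$ subset of $C(B,X)$, hence completely metrizable. The evaluation map $E\to U$, $a\mapsto a(0)$, is onto, as one sees by restricting members of $\mathcal E$ to small balls.

It is also open. Let $a\in E$ and $x_k\to a(0)$. As before, pass to a subsequence with $e_k\to e$ in $\mathcal E$ and $e_k(0)=x_k$. By $(*)$, $a(B)\subset e(B)$. The embeddings $e_ke^{-1}a$ converge to $a$ and send $0$ to $x_k$.

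Apply (Mi) to the open map $E\to U\to L$. We get a continuous family $a_t\in E$, $t\in T$, with $c(a_t(0))=t$ and $a_{c(x_0)}(0)=x_0$. Put $\phi(v,t)=a_t(v)$. Since $c\phi(v,t)=t$, the map $\phi$ embeds $B\times T$ in $X$.

**Step 4: $\phi(\mathring B\times T)$ is open.** Let $y_k\to\phi(v,t)$ with $|v|<1$. For large $k$, $t_k=c(y_k)$ lies in $T$, and $t_k\to t$. The points $x_k=\phi(v,t_k)$ satisfy $x_k\sim y_k$ and $d(x_k,y_k)\to0$.

By (5), $x_k=e_k(0)$ and $y_k=e_k(v_k)$ with $e_k\in\mathcal E$. Compactness of $\mathcal E$ forces $v_k\to0$. So the continua $e_k([0,v_k])$, which join $x_k$ to $y_k$, have diameters tending to $0$. They eventually miss $a_{t_k}(\partial B)$, and $(*)$ gives $y_k\in a_{t_k}(\mathring B)$.

Thus $\phi|\mathring B\times T$ gives a box containing $x_0$. ∎

## 7. Proofs of Theorems A and B

**Proof of Theorem A.**

(1)⇒(2). The inverse limit is a bundle over $M_1$ with totally disconnected fibre [Mc]. Its projections onto the $M_k$ have fibres with diameters tending to $0$.

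(2)⇒(3). Given an atlas, take the embeddings $v\mapsto\phi_i(u+v,t)$ with $u\in B_1$ and $t\in T_i$.

(3)⇒(1). By Proposition 6.1, $X$ is a matchbox manifold. Apply Theorem C repeatedly, each time with the previous projection as $p_0$. We obtain $1/k$-maps $p_k:X\to M_k\in\mathcal C$ which are bundle projections, and coverings $q_k:M_{k+1}\to M_k$ with $p_k=q_kp_{k+1}$.

The induced map $X\to\varprojlim M_k$ is injective because the fibres shrink to points. It is onto by compactness, since each $p_k$ is onto. So it is a homeomorphism.

Finally, if all but finitely many $q_k$ have degree one, then $X\cong M_k$ for large $k$. Otherwise we compose consecutive maps to make all degrees greater than one. ∎

**Proof of Theorem B.** Let $e_0:B_1\to X$ be an embedding. By (Ef), the map $\operatorname{Homeo}(X)\to X$, $h\mapsto he_0(0)$, is open. By (Mi), a surjection from the Cantor set onto $X$ lifts through it. Let $\mathcal H$ be the image of the lift. Then $\{he_0:h\in\mathcal H\}$ is a compact family of $n$-cells. Theorem A gives $X=\varprojlim M_k$ with $M_k\in\mathcal C$. Let $p_k$ be the projections.

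The remaining assertion is essentially the regularity theorem of [FO]. We include a proof valid for topological manifolds.

By (Ef) and compactness, for large $k$ any two points $x,y$ in a fibre of $p_k$ satisfy $y=h(x)$ for a homeomorphism $h$ close to the identity. Since $M_1$ is a compact ANR, $p_1h$ is then homotopic to $p_1$ by a homotopy stationary at $x$. Lift this homotopy through the bundle $p_1$, starting at $h$. The fibres are totally disconnected, so the end map $h'$ satisfies
$$p_1h'=p_1,\qquad h'(x)=y.$$

The maps $p_kh'$ and $p_k$ lift $p_1$ through the covering $M_k\to M_1$ and agree at $x$. As $X$ is connected, they are equal. The same argument, applied at every level, shows that a self-map of $X$ over $M_1$ with a fixed point is the identity. Exchanging $x$ and $y$ therefore produces an inverse of $h'$.

So the closed subgroup $K=\{h:p_kh=p_k\}$ of $\operatorname{Homeo}(X)$ acts freely and transitively on each fibre of $p_k$. By (Ef), $K$ is homeomorphic to a fibre, so it is profinite. Since $p_k$ has local sections, it is a principal $K$-bundle. The quotients of $X$ by the open normal subgroups of $K$ are regular covers of $M_k$ with inverse limit $X$. ∎

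## 8. Sharpness

**The dimensions must agree.** Divide $S^1$ into short arcs $I_j$. Map each $I_j$ onto $I_j\times S^1$ by a Peano curve that sends each endpoint $z$ to $(z,1)$. This gives surjections $S^1\to T^2$ with arbitrarily small fibres.

Composing with the projections of the dyadic solenoid shows that this solenoid is $T^2$-like. It is one-dimensional, so it is not an inverse limit of self-coverings of $T^2$. Thus the equality of dimensions, which is implicit in [CHL2], cannot be dropped.

**An $(n-1)$-cell does not suffice in Theorem B.** The pseudo-arc $P$ is homogeneous, circle-like and contains no arc. So $T^{n-1}\times P$ is homogeneous, $T^n$-like, and contains an $(n-1)$-cell. Its path components are $(n-1)$-tori, so it is not an inverse limit of coverings of $n$-manifolds.
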